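\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The probability that a random sample has small discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that $N$ independent random points in $\RR^d$ have
discrepancy at most $\Delta$, when $\Delta$ is far below the typical size
$\sqrt N$. This is the lower tail of the multivariate Kolmogorov--Smirnov and
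Cram\'er--von Mises statistics.

For every continuous distribution, we show that the logarithm of the
Kolmogorov--Smirnov lower tail is asymptotic to that of the Gaussian limit once
$\Delta$ exceeds a power of $\log N$. The known couplings cannot give this for
$\Delta<N^{1/3}$. For uniform points we obtain explicit asymptotics for the
$L^2$ discrepancy when $\Delta/(\log N)^{d+5}\to\infty$, and the exponent cannot
be reduced below $d-3/2$. For the star discrepancy in the plane, we find the
order of the logarithm all the way down to Schmidt's bound $\Delta\asymp\log N$.

The main tool is a dimension-free comparison, with relative error, between the
small ball probabilities of a sum of bounded random vectors and those of a
Gaussian vector.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\RR^d$ with continuous distribution
function $F$, and let $U_1,\dots,U_N$ be independent points with law $\mu$.
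Their discrepancy function is
\[
D_N(x):=\#\{i\le N: U_i\le x\}-NF(x),
\]
where vectors are compared coordinatewise. We write $\|D_N\|_\infty$ for the
supremum of $|D_N|$, and $\|D_N\|_p$ for its norm in $L^p(\mu)$ when $p<\infty$.
Up to normalisation, $p=\infty$ gives the Kolmogorov--Smirnov statistic and
$p=2$ the Cram\'er--von Mises statistic. In the \emph{uniform case}, where $\mu$
is Lebesgue measure on $[0,1]^d$, they are the star discrepancy and the $L^2$
discrepancy.

These norms are typically of size $\sqrt N$, while the best point sets in the
cube achieve a power of $\log N$ (see Matou\v{s}ek's book \cite{Mat}). Our
subject is the range in between: how likely is it that $\|D_N\|_p\le\Delta$?
James, Hoogland and Kleiss \cite{JHK} put this question forward as the way to
measure how much better than random a given quasi-Monte Carlo point set is.

As $N\to\infty$, the process $D_N/\sqrt N$ converges in law to the centred
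Gaussian process $B$ with covariance $F(x\wedge y)-F(x)F(y)$. So one may hope
that
\begin{equation}\label{hope}
\log\PP(\|D_N\|_p\le\Delta)\sim\log\PP\big(\|B\|_p\le\Delta/\sqrt N\big)
\end{equation}
even when $\Delta=o(\sqrt N)$. In one dimension, results of this kind are
classical and go back to Mogul'skii \cite{Mo1,Mo2}, whose theorem on random walks
in a strip needs only that the width of the strip tend to infinity.

From now on $d\ge2$. In the uniform case the right side of \eqref{hope} is well
understood. As $\eps\to0$, Cs\'aki \cite{Cs} (see also \cite{KNN}) showed that
\begin{equation}\label{csaki}
-\log\PP(\|B\|_2\le\eps)\sim K_d\,\frac{(\log\eps^{-2})^{2d-2}}{\eps^2},
\qquad K_d:=\frac{1}{8\pi^{2d-2}((d-1)!)^2},
\end{equation}
and we also have
\begin{equation}\label{sheet}
-\log\PP(\|B\|_\infty\le\eps)\asymp\frac{(\log\eps^{-2})^{2d-1}}{\eps^2}.
\end{equation}
The proof of \eqref{sheet} was completed by Talagrand \cite{Ta} for $d=2$, and
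very recently by Wengiel \cite{Wen} and by Bilyk, Neumayer and Ullrich \cite{BNU}
for $d\ge3$.\footnote{These results are usually stated for the Brownian sheet
$B'(x)=B(x)+gx_1\cdots x_d$, with $g$ an independent standard normal variable.
They pass to $B$ because
$\PP(\|B'\|_p\le\eps)\le\PP(\|B\|_p\le\eps)\ll\eps^{-2}\PP(\|B'\|_p\le\eps+\eps^2)$.}

Much less is known about the left side of \eqref{hope}. The usual way to transfer
a Gaussian estimate is to couple $D_N$ with $\sqrt N B$, but this only works for
events that are more likely than a failure of the coupling. In the uniform planar
case, Tusn\'ady's theorem \cite{CL} bounds the chance of an error of size
$\Delta$ by about $\exp(-c\Delta/\log N)$. The Gaussian probability is below
$\exp(-cN/\Delta^2)$, so nothing follows when $\Delta<N^{1/3}$. The couplings
for larger $d$ and for other laws surveyed in \cite[Appendix E.2]{CMU} are
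weaker. In other directions, Doerr \cite{Do} bounded the probability that
$\|D_N\|_\infty\le c\sqrt{dN}$ for large $d$, and Wei \cite{Wei} and Lei
\cite{Lei} found the order of the combinatorial discrepancy of a uniform sample.
We know of no earlier proof of \eqref{hope} for $\Delta<N^{1/3}$.

Our main result holds for every $\mu$, down to polylogarithmic $\Delta$.

\begin{thm}\label{main}
Let $d\ge2$ and $1\le p\le\infty$. There is a constant $C=C(d,p)$ such that, if
$N$ is large and $C(\log N)^{d+1}\le\Delta\le\sqrt N$, then
\[
\log\PP(\|D_N\|_p\le\Delta)=\log\PP\Big(\|B\|_p\le\frac{\Delta}{\sqrt N}\Big)
+O\bigg(N\Big(\frac{(\log N)^{d+1}}{\Delta}\Big)^{9/4}\bigg),
\]
uniformly over all laws $\mu$ with continuous distribution function.
\end{thm}

What matters is that $9/4>2$, since the main term has size $N/\Delta^2$ up to
logarithms in the cases below. When $\Delta/(N^{4/9}(\log N)^{d+1})\to\infty$,
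the theorem shows that the two probabilities themselves are asymptotic.

\begin{cor}\label{asymp}
Suppose that $N\to\infty$ and $\Delta=o(\sqrt N)$.
\begin{enumerate}
\item If $\Delta/(\log N)^{9d+9}\to\infty$, then \eqref{hope} holds with
$p=\infty$, uniformly in $\mu$.
\item In the uniform case, if $\Delta/(\log N)^{d+5}\to\infty$ then \eqref{hope}
holds for $p=2$ and $p=\infty$. In particular,
\begin{align}
-\log\PP(\|D_N\|_2\le\Delta)&\sim K_d\,\frac{N}{\Delta^2}
\Big(\log\frac{N}{\Delta^2}\Big)^{2d-2},\label{L2}\\
-\log\PP(\|D_N\|_\infty\le\Delta)&\asymp\frac{N}{\Delta^2}
\Big(\log\frac{N}{\Delta^2}\Big)^{2d-1}.\notag
\end{align}
\end{enumerate}
\end{cor}

The exponent $d+5$ cannot be replaced by any number less than $d-3/2$. For $d=2$
this follows from Roth's bound $\|D_N\|_2\gg(\log N)^{(d-1)/2}$, valid for all
point sets \cite{Ro1}. For $d\ge3$, take a point set attaining that order
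\cite{Ro2}. Moving each point inside a cube of side $N^{-2}$ changes $\|D_N\|_2$
by at most $\sqrt d$. So once $\Delta$ exceeds a large multiple of
$(\log N)^{(d-1)/2}$, the left side of \eqref{L2} is at most $2dN\log N$, and
\eqref{L2} fails if also $\Delta=o((\log N)^{d-3/2})$.

We do not determine the exact threshold. For the star discrepancy in the plane,
however, we can cover the remaining range up to constant factors.

\begin{thm}\label{plane}
In the uniform case with $d=2$, if $N$ is large and
$6\log N\le\Delta\le\sqrt N/2$ then
\[
-\log\PP(\|D_N\|_\infty\le\Delta)\asymp
\frac{N}{\Delta^2}\Big(\log\frac{N}{\Delta^2}\Big)^{3}.
\]
\end{thm}

By Schmidt's theorem \cite{Sc} this probability is zero for $\Delta\le c\log N$,
so the range is best possible apart from the constant $6$.

Theorem \ref{main} and Corollary \ref{asymp} both come from a comparison in which
the radius is allowed to move a little. Put $L:=\log N$, and
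\[
\psi_N(t):=-\log\PP(\|D_N\|_p\le t),\qquad
\psi(t):=-\log\PP(\sqrt N\|B\|_p\le t).
\]

\begin{thm}\label{sandwich}
There is a constant $A=A(d,p)$ such that, if $N$ is large and
$AL^{d+1}\le W\le\sqrt N$, then for every $\mu$ as above and every $\Delta>W$,
\[
\psi(\Delta+W)-AN\Big(\frac{L^{d+1}}{W}\Big)^3\le\psi_N(\Delta)\le
\psi(\Delta-W)+AN\Big(\frac{L^{d+1}}{W}\Big)^3.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{asymp}, assuming
Theorem \ref{sandwich}]
The function $\psi$ is non-negative and non-increasing, and it is convex because
Gaussian measures are log-concave. Its slope on $[3\Delta/4,\infty)$ is therefore
at most $4\psi(\Delta/2)/\Delta$ in absolute value. So for
$AL^{d+1}\le W\le\Delta/4$ we have
\begin{equation}\label{twoerrors}
|\psi_N(\Delta)-\psi(\Delta)|\ll\frac{W}{\Delta}\,\psi(\Delta/2)
+N\Big(\frac{L^{d+1}}{W}\Big)^3 .
\end{equation}
Lemma \ref{crude} below gives $\psi(\Delta/2)\ll NL^{2d+1}/\Delta^2$. The choice
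$W=\Delta^{3/4}L^{(d+1)/4}$ is permitted if $C$ is large enough, and yields
Theorem \ref{main}.

Letting all but one of the coordinates tend to $+\infty$ turns $B$ into a
time-changed Brownian bridge. Hence Kolmogorov's formula for the supremum of the
bridge gives $\psi(\Delta)\gg N/\Delta^2$ when $p=\infty$. The relative error in
Theorem \ref{main} is then $O((L^{9d+9}/\Delta)^{1/4})$, which proves part (1) of
the corollary.

In part (2), \eqref{csaki} and \eqref{sheet} show that
$\psi(\Delta/2)\ll\psi(\Delta)$. Take $W=\eta\Delta$ in \eqref{twoerrors}, with
$\eta\in(0,1/4]$ fixed. The relative error is
\[
\ll\eta+\frac{L^{3d+3}}{\eta^3\Delta(\log(N/\Delta^2))^{2d-2}}.
\]
The second term is $O(\eta^{-3}L^{d+5}/\Delta)$ if $\Delta\le N^{1/4}$, and
$O(\eta^{-3}L^{3d+3}N^{-1/4})$ otherwise. We conclude by letting $N\to\infty$ and
then $\eta\to0$.
\end{proof}

Let us describe how Theorem \ref{sandwich} is proved. We record, for each point,
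the dyadic boxes that contain it. This expresses $D_N$ through a sum $S$ of
independent vectors of small Euclidean norm, in a space whose dimension is much
larger than $N$. The encoding is standard in discrepancy theory, see
\cite{MNT}. We then add to $S$ a Gaussian noise that is small compared with
$\Delta$, and compare densities pointwise.

For the upper bound on the probability we replace the summands one at a time.
Ford, Harper and Lamzouri \cite[Section 3]{FHL} showed that Lindeberg's method
gives a relative error if the derivatives of the test function are bounded by the
function itself. The Gaussian kernel lacks that property, but its derivatives are
bounded by its \emph{translates}. Each replacement then produces an extra, rare,
independent jump, and Anderson's inequality removes all these jumps at no cost.

For the lower bound we must remove the noise from $S$, where Anderson's
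inequality is unavailable. We instead steer the partial sums towards a given
target, by tilting the law of each summand with a density that is exactly linear.
Linearity makes the tilt a martingale. This keeps the final error small in every
relevant direction, and the cost of steering matches the Gaussian cost up to
third order terms. The construction is a discrete analogue of the drift of a
Brownian bridge. Related martingales were used for the central limit theorem by
Eldan, Mikulincer and Zhai \cite{EMZ}, and linear feedback is the mechanism of
the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}.

For small $\Delta$, Theorem \ref{plane} is proved directly, by exposing one
coordinate of the points digit by digit.

\subsection{Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for a constant $C$, and $f\asymp g$
if $f\ll g\ll f$. Implied constants, and the meaning of ``$N$ is large'', may
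depend on $d$ and $p$ but never on $\mu$. In sections \ref{replace} and
\ref{steer} the constants are absolute. The Euclidean norm is $|\cdot|$.

\section{Preliminaries on Gaussian measures, and the associated random vectors}
\label{prelim}

Let $Y$ be a centred Gaussian vector in a separable Banach space, and let
$\mathcal K,\mathcal K'$ be closed symmetric convex sets. Anderson's inequality
says that
\begin{equation}\label{anderson}
\PP(Y+Y'\in\mathcal K)\le\PP(Y\in\mathcal K)
\qquad\text{for any $Y'$ independent of $Y$},
\end{equation}
and Royen's Gaussian correlation inequality \cite{Roy} says that
\begin{equation}\label{royen}
\PP(Y\in\mathcal K\cap\mathcal K')\ge\PP(Y\in\mathcal K)\,\PP(Y\in\mathcal K').
\end{equation}
(The latter extends from finite dimensions because such sets are countable
intersections of symmetric slabs.) For \eqref{anderson}, log-concavity, Dudley's
entropy bound and Gaussian concentration, see \cite{Li}.

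Applying the marginal distribution functions to the coordinates changes neither
$\psi_N$ nor $\psi$. So we assume from now on that $\mu$ lives on $[0,1]^d$ and
has uniform marginals. Put $m:=\lceil p\log_2N\rceil$ if $p<\infty$, and
$m:=\lceil\log_2N\rceil$ if $p=\infty$. Let $x^-$ and $x^+$ be obtained by
rounding the coordinates of $x$ down and up to multiples of $2^{-m}$, and for a
function $f$ put $f^-(x):=f(x^-)$.

\begin{lem}\label{grid}
We have $\big|\|D_N\|_p-\|D_N^-\|_p\big|\le2d$. If $N$ is large, then for all
$t\ge0$
\[
\PP(\sqrt N\|B\|_p\le t+L)\ge(1-1/N)\,\PP(\sqrt N\|B^-\|_p\le t),
\]
and the same holds with $B$ and $B^-$ interchanged.
\end{lem}

\begin{proof}[Proof of Lemma \ref{grid}]
Since $N(F(x^+)-F(x^-))\le dN2^{-m}\le d$, we have
\[
D_N(x^-)-d\le D_N(x)\le D_N(x^+)+d,
\]
which gives the first claim for $p=\infty$. For each $i$, the set of $x$ such
that $U_i\le x$ holds but $U_i\le x^-$ fails has $\mu$-measure at most $d2^{-m}$.
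So for $p<\infty$ we get $\|D_N-D_N^-\|_p\le N(d2^{-m})^{1/p}+d\le2d$.

Next, $\EE(B(x)-B(y))^2\le\sum_r|x_r-y_r|$. Hence $\sqrt N(B-B^-)$ has variance
at most $d$ at each point, and Dudley's bound gives
\[
\EE\sqrt N\|B-B^-\|_\infty\ll\sqrt{Nm2^{-m}}\ll\sqrt L.
\]
By Gaussian concentration, the event $\sqrt N\|B-B^-\|_\infty\le L$ has
probability at least $1-1/N$. It is a symmetric convex condition on $B$, so both
inequalities follow from \eqref{royen}.
\end{proof}

A \emph{dyadic box} is a product of $d$ intervals $(i2^{-j},(i+1)2^{-j}]
\subseteq(0,1]$ with $0\le j\le m$. Every point of $(0,1]^d$ lies in exactly
$s:=(m+1)^d$ dyadic boxes. Define vectors indexed by the dyadic boxes $R$ by
\[
X_i:=\frac{1}{2\sqrt s}\big(\mathbf 1_R(U_i)-\mu(R)\big)_R,
\qquad S:=X_1+\dots+X_N .
\]
The $X_i$ are independent, identically distributed and centred, and $|X_i|\le1$.
Let $\Sigma$ be their covariance matrix, so that $\tr\Sigma\le1$, and let $G$ be
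a centred Gaussian vector with covariance $N\Sigma$.

For each grid point $x$, the box $(0,x]$ is a disjoint union of at most $s$
dyadic boxes. Let $v_x$ be the indicator vector of such a family, divided by
$\sqrt s$, so that $|v_x|\le1$. Then $D_N(x)=2s\ip{v_x}{S}$ almost surely. Let
$\|z\|$ denote the $\|\cdot\|_p$ norm of the function $x\mapsto\ip{v_{x^-}}{z}$.
This is a seminorm, and by comparing covariances we see that
\begin{equation}\label{encode}
\|z\|\le\max_x|\ip{v_x}{z}|,\qquad \|D_N^-\|_p=2s\|S\|,\qquad
\sqrt N\|B^-\|_p\overset{\rm law}{=}2s\|G\|.
\end{equation}
Both the number of vectors $v_x$ and the number of values of $X_i$ are at most
$M:=(2^m+1)^d$. Note that $M\ge N$, $\log M\asymp L$ and $s\asymp L^d$.

\begin{lem}\label{crude}
If $N$ is large and $2L\le t\le\sqrt N$, then $\psi(t)\ll NL^{2d+1}/t^2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{crude}]
For $\sigma>0$ we have
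\[
\EE e^{-|G|^2/2\sigma^2}=\det(I+N\Sigma/\sigma^2)^{-1/2}\ge e^{-N/2\sigma^2}.
\]
Weighting the law of $G$ by $e^{-|G|^2/2\sigma^2}$ and normalising gives a
centred Gaussian law with covariance at most $\sigma^2I$. Under that law, a union
bound shows that $\|G\|\le2\sigma\sqrt{\log M}$ with probability at least
$1-2/M\ge1/2$. The weight is at most $1$, and so
\[
\PP\big(\|G\|\le2\sigma\sqrt{\log M}\big)\ge\tfrac12e^{-N/2\sigma^2}.
\]
Now take $\sigma=t/(8s\sqrt{\log M})$, and use \eqref{encode} and Lemma
\ref{grid}.
\end{proof}

\section{Gaussian approximation of small ball probabilities}

In this section we prove the following general statement, and deduce Theorem
\ref{sandwich} from it. It places no condition on the dimension or on the
covariance, and the probabilities involved may be arbitrarily small.

\begin{pro}\label{vector}
Let $M\ge N\ge3$. Let $X$ be a centred random vector in $\RR^k$ with $|X|\le1$,
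taking at most $M$ values. Let $S$ be a sum of $N$ independent copies of $X$, and
let $G$ be the centred Gaussian vector with the same covariance as $S$. Let
$\|\cdot\|$ be a seminorm such that $\|z\|\le\max_{v\in\cV}|\ip vz|$, where $\cV$
is a set of at most $M$ vectors in the Euclidean unit ball.

If $200\log M\le w\le\sqrt N$, then for all $t\ge0$ we have
\begin{align}
\PP(\|S\|\le t)&\le e^{CN(\log M)^3/w^3}\,\PP(\|G\|\le t+2w),\label{upper}\\
\PP(\|G\|\le t)&\le e^{CN(\log M)^3/w^3}\,\PP(\|S\|\le t+2w),\label{lower}
\end{align}
where $C$ is an absolute constant.
\end{pro}

Let $\Sigma$ be the covariance matrix of $X$, so that $\tr\Sigma\le1$, and put
\[
\sigma:=\frac{w}{10\sqrt{\log M}},\qquad
\kappa:=\frac{5\sqrt{\log M}}{\sigma}=\frac{50\log M}{w}.
\]
Then $\sigma\ge2$, $\sigma^{-1}\le\kappa$, $2\kappa\sigma^2=w$ and
$N^{-1/2}\le\kappa\le1/4$. We are allowed to lose factors $e^{O(N\kappa^3)}$.
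Since $N\kappa^3\ge\kappa^2\ge1/N$, these absorb factors $1-1/N$ and
$e^{O(\kappa^2)}$.

Let $\Xi$ be a centred Gaussian vector with covariance $\sigma^2I$, independent
of everything else, and let $\rho$ be its density. A union bound gives
\begin{equation}\label{noise}
\PP(\|\Xi\|>w)\le2Me^{-w^2/2\sigma^2}\le1/N.
\end{equation}

\subsection{Replacing the summands}\label{replace}

\begin{lem}\label{onestep}
Let $Z$ be a centred Gaussian vector with covariance $\Sigma$. There exist
$\theta\ll\sigma^{-3}$ and a random vector $J$, independent of $Z$, such that
\[
\EE\rho(z+X)\le(1+\theta)\,\EE\rho(z+Z+J)\qquad\text{for all }z\in\RR^k .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{onestep}]
Put $a:=-z/\sigma^2$. For $|x|\le1$, put $\alpha=\alpha(x):=\sigma\ip ax$. Then
\[
\rho(z+r\sigma x)=\rho(z)\exp(\alpha r-|x|^2r^2/2)\qquad(r\in\RR).
\]
Taking $r=\pm1$ shows that
\begin{equation}\label{translates}
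e^{|\alpha|}\rho(z)\ll\rho(z+\sigma x)+\rho(z-\sigma x).
\end{equation}
For $|r|\le1/2$, the third derivative of $\rho(z+r\sigma x)$ with respect to $r$
is $\ll(1+|\alpha|)^3e^{|\alpha|/2}\rho(z)\ll e^{|\alpha|}\rho(z)$.

Let $X^*$ have the law of $\sigma X$ multiplied by an independent random sign,
and take it independent of $Z$. Expanding to second order, evaluating at
$r=1/\sigma$ and averaging over $x=X$, we obtain
\begin{equation}\label{taylor}
\EE\rho(z+X)=\rho(z)\Big(1+\frac{\ip a{\Sigma a}}2-\frac{\tr\Sigma}{2\sigma^2}\Big)
+O\big(\sigma^{-3}\,\EE\rho(z+X^*)\big).
\end{equation}
On the Gaussian side, diagonalising $\Sigma$ gives
\begin{align}
\frac{\EE\rho(z+Z)}{\rho(z)}
&=\det(I+\Sigma/\sigma^2)^{-1/2}
\exp\Big(\frac12\ip a{\Sigma(I+\Sigma/\sigma^2)^{-1}a}\Big)\notag\\
&\ge\exp\Big((1-\sigma^{-2})\frac{\ip a{\Sigma a}}2
-\frac{\tr\Sigma}{2\sigma^2}\Big).\label{gauss}
\end{align}
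By \eqref{translates} we have
\[
\sigma^{-2}\ip a{\Sigma a}\rho(z)=\sigma^{-4}\rho(z)\,\EE\alpha(X)^2
\ll\sigma^{-4}\,\EE\rho(z+X^*).
\]
So applying $e^u\ge1+u$ in \eqref{gauss} and comparing with \eqref{taylor}, we
find that
\[
\EE\rho(z+X)\le\EE\rho(z+Z)+C_0\sigma^{-3}\,\EE\rho(z+X^*)
\]
for an absolute constant $C_0$. Finally, \eqref{gauss} shows that
$\rho(z')\le2\,\EE\rho(z'+Z)$ for every $z'$, whence
$\EE\rho(z+X^*)\le2\,\EE\rho(z+X^*+Z)$. The lemma follows with
$\theta:=2C_0\sigma^{-3}$, where $J$ equals $X^*$ with probability
$\theta/(1+\theta)$ and is zero otherwise.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Apply Lemma \ref{onestep} to each summand of $S$ in turn, conditioning on all the
others. This gives, for every $y\in\RR^k$,
\[
\EE\rho(S-y)\le e^{N\theta}\,\EE\rho(G+J_1+\dots+J_N-y),
\]
where the $J_i$ are independent copies of $J$, independent of $G$. Integrating
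over $\|y\|\le t+w$ and using \eqref{anderson}, we get
\begin{align*}
\PP(\|S+\Xi\|\le t+w)&\le e^{N\theta}\,\PP(\|G+J_1+\dots+J_N+\Xi\|\le t+w)\\
&\le e^{N\theta}\,\PP(\|G\|\le t+w).
\end{align*}
By \eqref{noise} the left side is at least $(1-1/N)\PP(\|S\|\le t)$, and we have
$\theta\ll\kappa^3$.
\end{proof}

\subsection{Steering the sum towards a target}\label{steer}

Let $|z|_*$ be the maximum of $|\ip vz|$ as $v$ runs over $\cV$ and over the
values of $X$. This involves at most $2M$ vectors, and $\|z\|\le|z|_*$. For
$0\le n\le N$ put
\[
A_n:=\sigma^2I+(N-n)\Sigma,
\]
and let $q_n$ be the centred Gaussian density with covariance $A_n$. Thus $q_0$
is the density of $G+\Xi$, and $q_N=\rho$.

We shall use Freedman's inequality \cite{Fr}. If a real martingale has increments
bounded by $b$, and its conditional variances have sum at most $V$, then the
probability that it ever moves a distance $u$ from its starting point is at most
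$2\exp(-u^2/(2V+2bu/3))$.

\begin{lem}\label{target}
If $y\in\RR^k$ satisfies $|A_0^{-1}y|_*\le\kappa$, then
\[
\EE\big(\rho(y-S)\mathbf 1_{|y-S|_*\le w}\big)\ge e^{-O(N\kappa^3)}q_0(y).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{target}]
Write $S_n:=X_1+\dots+X_n$, so that $S=S_N$, and put $a_n:=A_n^{-1}(y-S_n)$. Let
$\tau$ be the first $n\le N$ with $|a_n|_*>2\kappa$, or $\tau=\infty$ if there is
none. If $\tau=\infty$ then $|y-S|_*=\sigma^2|a_N|_*\le w$.

Define a new law $\QQ$ for $X_1,\dots,X_N$ as follows. Given the past, if
$n<\tau$ then $X_{n+1}$ has density $1+\ip{a_n}{x}$ with respect to the law of
$X$, and otherwise it has the law of $X$. This density takes values in
$[1/2,3/2]$, and has total mass $1$ because $X$ is centred.

We first show that $\tau$ is rarely finite under $\QQ$. For $n<\tau$, the
conditional mean of $X_{n+1}$ is exactly $\Sigma a_n$. Put
$\xi_n:=X_{n+1}-\Sigma a_n$, so that $|\xi_n|\le2$. Since $A_n=A_{n+1}+\Sigma$,
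we have
\begin{equation}\label{recursion}
y-S_{n+1}=A_{n+1}a_n-\xi_n,\qquad a_{n+1}-a_n=-A_{n+1}^{-1}\xi_n .
\end{equation}
Hence for $|v|\le1$, the process $\ip v{a_{n\wedge\tau}}$ is a $\QQ$-martingale
with increments bounded by $2/\sigma^2$. Its conditional variances have sum at
most
\[
\frac32\sum_{n=1}^N\ip v{A_n^{-1}\Sigma A_n^{-1}v}\le\frac3{\sigma^2},
\]
because each eigenvalue $\lambda\in[0,1]$ of $\Sigma$ satisfies
\[
\sum_{j\ge0}\frac{\lambda}{(\sigma^2+j\lambda)^2}\le
\frac{\lambda}{\sigma^4}+\frac1{\sigma^2}\le\frac2{\sigma^2}.
\]
If $\tau<\infty$, then one of the at most $2M$ martingales defining $|a_n|_*$ has
moved by more than $\kappa$. So Freedman's inequality gives
\begin{equation}\label{rare}
\QQ(\tau<\infty)\le4Me^{-\kappa^2\sigma^2/7}=4M^{-18/7}\le1/N .
\end{equation}

Next we compute the cost of the change of measure. For $n<\min(\tau,N)$ put
\[
r_n:=\log\frac{q_{n+1}(y-S_{n+1})}{q_n(y-S_n)}-\log(1+\ip{a_n}{X_{n+1}}),
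\]
and put $r_n:=0$ otherwise. With $T:=\sum_{n=0}^{N-1}r_n$, telescoping shows that
\begin{equation}\label{change}
\EE\big(\rho(y-S)\mathbf 1_{\tau=\infty}\big)
=q_0(y)\,\EE_\QQ\big(e^T\mathbf 1_{\tau=\infty}\big).
\end{equation}
Fix $n<\min(\tau,N)$ and condition on $X_1,\dots,X_n$. Abbreviate $a=a_n$,
$\xi=\xi_n$, $H=A_{n+1}^{-1}$ and $u=\ip a{X_{n+1}}$. Inserting
\eqref{recursion} and $y-S_n=(A_{n+1}+\Sigma)a$ into the Gaussian densities, we
obtain
\begin{equation}\label{increment}
r_n=\Big(\ip a\xi+\frac{\ip a{\Sigma a}}2-\log(1+u)\Big)
+\frac{\log\det(I+H\Sigma)-\ip\xi{H\xi}}2 .
\end{equation}
Here $|u|\le2\kappa$, $\ip a{\Sigma a}\le4\kappa^2$ and
$\ip a\xi=u-\ip a{\Sigma a}$. Also $0\le H\le\sigma^{-2}I$ and
$\tr(H\Sigma)\le\sigma^{-2}\le\kappa^2$. It follows that $|r_n|\ll\kappa^2$.

In conditional expectation the second order terms cancel. Indeed $\ip a\xi$ has
mean zero, and
\[
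\EE_\QQ\log(1+u)=\EE\big((1+\ip aX)\log(1+\ip aX)\big)
=\frac{\ip a{\Sigma a}}2+O(\kappa^3),
\]
so the first bracket in \eqref{increment} has mean $O(\kappa^3)$. For the other
term, the eigenvalues of $H\Sigma$ lie in $[0,\sigma^{-2}]$, and so
\[
\log\det(I+H\Sigma)\ge(1-\sigma^{-2})\tr(H\Sigma),
\]
while
\[
\EE_\QQ\ip\xi{H\xi}\le\EE_\QQ\ip{X_{n+1}}{HX_{n+1}}\le(1+2\kappa)\tr(H\Sigma).
\]
Thus the conditional mean of $r_n$ is at least $-O(\kappa^3)$.

Summing over $n$ gives $\EE_\QQ T\ge-O(N\kappa^3)$. Since $|T|\ll N\kappa^2$
always, \eqref{rare} implies that
$\EE_\QQ(T\mid\tau=\infty)\ge-O(N\kappa^3+\kappa^2)$. The lemma now follows from
\eqref{change}, \eqref{rare} and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Let $\mathcal Y$ be the set of $y$ with $\|y\|\le t+w$ and
$|A_0^{-1}y|_*\le\kappa$. If $y\in\mathcal Y$ and $|y-S|_*\le w$, then
$\|S\|\le t+2w$. So integrating Lemma \ref{target} over $\mathcal Y$ gives
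\[
\PP(\|S\|\le t+2w)\ge e^{-O(N\kappa^3)}\,\PP(G+\Xi\in\mathcal Y).
\]
The Gaussian vector $A_0^{-1}(G+\Xi)$ has covariance $A_0^{-1}\le\sigma^{-2}I$,
and hence
\[
\PP(|A_0^{-1}(G+\Xi)|_*>\kappa)\le4Me^{-\kappa^2\sigma^2/2}\le1/N.
\]
By \eqref{royen} and then \eqref{noise},
\[
\PP(G+\Xi\in\mathcal Y)\ge(1-1/N)\,\PP(\|G+\Xi\|\le t+w)
\ge(1-1/N)^2\,\PP(\|G\|\le t).
\]
This completes the proof of Proposition \ref{vector}.
\end{proof}

\subsection{Application to discrepancy}

\begin{proof}[Proof of Theorem \ref{sandwich}]
Apply Proposition \ref{vector} to the vectors and the seminorm of section
\ref{prelim}, with $w:=W/5s$. Since $s\log M\asymp L^{d+1}$, the condition on $w$
holds if $A$ is large, and the exponent in the proposition is
$O(N(L^{d+1}/W)^3)$. By \eqref{encode}, we obtain comparisons in both directions
between $\|D_N^-\|_p$ and $\sqrt N\|B^-\|_p$, in which the radius increases by
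$4sw=4W/5$.

Lemma \ref{grid} lets us replace $D_N^-$ and $B^-$ by $D_N$ and $B$. This
increases the radius by a further $2d+L\le W/5$. It also loses a factor $1-1/N$,
which is absorbed because $N/W^3\ge N^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{plane}: the upper bound for the probability}

For $N^{1/4}\le\Delta\le\sqrt N/2$, Theorem \ref{plane} follows from Theorem
\ref{main} and \eqref{sheet}. So in this section and the next we assume that
$6L\le\Delta\le N^{1/4}$, in which case $\log(N/\Delta^2)\asymp L$. We write
$D(x,y)$ for the discrepancy function on the unit square.

We shall show that an average oscillation of $D$ grows steadily from one scale to
the next. Arguments based on the growth of oscillations go back to Schmidt
\cite{Sc}. At $\Delta\asymp L^{3/2}$, the bound we obtain is a close relative of
Wei's lower bound \cite{Wei} for colourings of random points.

Let $k$ be a positive integer such that $b:=N4^{-k}\ge1$. Let $\cF_i$ be
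generated by the second coordinates of all the points, together with the first
$i$ base $4$ digits of their first coordinates. For a $4$-adic interval
$I=(x,x']$ put
\[
f_I(y):=\tfrac12\big(D(x,y)+D(x',y)\big),
\]
and for $0\le i\le k$ put
\[
\Phi_i:=4^{-k}\sum_{|I|=4^{-i}}\ \sum_{|J|=4^{i-k}}\osc_Jf_I .
\]
Here $I,J$ run over $4$-adic subintervals of $(0,1]$, and
$\osc_Jf:=\sup_Jf-\inf_Jf$. The sum has $4^k$ terms, so
$0\le\Phi_i\le2\|D\|_\infty$, and $\Phi_i$ is $\cF_i$-measurable.

\begin{lem}\label{gain}
There is an absolute constant $c\in(0,1)$ such that
$\EE(\Phi_{i+1}\mid\cF_i)\ge\Phi_i+c\sqrt b$ for $0\le i<k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{gain}]
All expectations are conditional on $\cF_i$. Take $I$ of length $4^{-i}$ and $J$
of length $4^{i+1-k}$, with quarters $I_1,\dots,I_4$ and $J_1,\dots,J_4$ in
increasing order. Write $f_t:=f_{I_t}$. Since $\EE D(x,y)$ is an affine function
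of $x$ on the closure of $I$, we have
\begin{equation}\label{mean}
\tfrac14\sum_t\EE f_t(y)=f_I(y).
\end{equation}
Fix $y,z\in J_1$ and $y',z'\in J_3$, and put $\Gamma_t:=f_t(y')-f_t(y)$. Then
\begin{align}
\osc_Jf_t&\ge\max(f_t(y),f_t(y'))-\tfrac12(f_t(z)+f_t(z'))\notag\\
&=\tfrac12(f_t(y)-f_t(z))+\tfrac12(f_t(y')-f_t(z'))+\tfrac12|\Gamma_t|.
\label{maxineq}
\end{align}
Now $2(\Gamma_2-\Gamma_1)=Y-\lambda$, where $Y$ counts the points in
$(I_1\cup I_2)\times(y,y']$, and $\lambda=N|I|(y'-y)/2\ge b/2$. Given $\cF_i$, the
variable $Y$ is binomial with parameters $n$ and $1/2$, for some $n\ge0$. If
$n\le\lambda$ then $\EE|Y-\lambda|\ge\lambda/2$. If $n>\lambda$ then by symmetry
$\EE|Y-\lambda|\ge\EE|Y-n/2|\gg\sqrt n$. In both cases
$\sum_t\EE|\Gamma_t|\gg\sqrt b$.

Average \eqref{maxineq} over $t$, use \eqref{mean}, and take the supremum over
$y,z,y',z'$. We get
\[
\tfrac14\sum_t\EE\osc_Jf_t\ge\tfrac12(\osc_{J_1}f_I+\osc_{J_3}f_I)+c\sqrt b .
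\]
The same holds with $J_2,J_4$ in place of $J_1,J_3$. The lemma follows on
averaging the two inequalities, and then averaging over $I$ and $J$.
\end{proof}

Given $\cF_i$, the variable $\Phi_{i+1}$ is a function of $N$ independent digits.
Suppose we change the digit of one point, lying in $I\times J$ as above. This
affects only the four functions $f_{I_t}$. Each changes by a step function with a
single jump, of size at most $1$, which is constant on every interval other than
$J$. So $\Phi_{i+1}$ changes by at most $4^{1-k}$.

The bounded differences inequality \cite{McD} says that a function $g$ of $N$
independent variables, each of which can change it by at most $\delta$, satisfies
$\EE e^{-u(g-\EE g)}\le e^{u^2N\delta^2/8}$. With Lemma \ref{gain} this gives, for
$u>0$,
\[
\EE\big(e^{-u(\Phi_{i+1}-\Phi_i)}\mid\cF_i\big)\le
\exp\big(-cu\sqrt b+2u^2b\,4^{-k}\big).
\]
We iterate over $0\le i<k$, take $u=c4^k/(8\sqrt b)$, and use $\Phi_0\ge0$ and
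Markov's inequality. The result is
\begin{equation}\label{phibound}
\PP\big(\Phi_k\le ck\sqrt b/2\big)\le\exp(-c^2k4^k/32).
\end{equation}

Finally, let $k$ be the largest integer with $N4^{-k}\ge(12\Delta/cL)^2$. Then
$b\ge1$ and $4^k\gg NL^2/\Delta^2$. As $\Delta\le N^{1/4}$, for large $N$ we have
$4^k\ge\sqrt N$, and so $k\ge L/3$. Hence $ck\sqrt b/2\ge2\Delta$, and
\eqref{phibound} gives
\[
-\log\PP(\|D\|_\infty\le\Delta)\gg k4^k\gg NL^3/\Delta^2 .
\]

\section{Proof of Theorem \ref{plane}: the lower bound for the probability}

Here we control one binary scale at a time, as in the corresponding bound for the
Brownian sheet (compare Bass \cite{Ba}). We begin with the second coordinates.

\begin{lem}\label{marginal}
We have $\PP(\sup_y|D(1,y)|\le\Delta/2)\ge\exp(-O(NL/\Delta^2))$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{marginal}]
Divide $(0,1]$ into $r\ll N/\Delta^2$ intervals of lengths $n_j/N$, where the
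$n_j$ are positive integers not exceeding $\Delta^2/16$. The probability that for
every $j$, the $j$th interval receives exactly $n_j$ of the second coordinates is
\[
\frac{N!}{N^N}\prod_j\frac{n_j^{n_j}}{n_j!}\ge\prod_j\frac1{e\sqrt{n_j}}
\ge\Delta^{-r}.
\]
Given this event, the restrictions of $D(1,\cdot)$ to the intervals are
independent one-dimensional discrepancy functions. By the
Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, the $j$th exceeds $\Delta/2$
in absolute value with probability at most $2e^{-\Delta^2/2n_j}\le1/2$. So the
probability in the lemma is at least $(2\Delta)^{-r}$.
\end{proof}

Put $m:=\lceil\log_2N\rceil$ and $h:=\lfloor\Delta/2m\rfloor$. Since
$\Delta\ge6L$ and $N$ is large, we have $h\ge2$ and $h\asymp\Delta/L$. For a
dyadic interval $I=(x,x']$, let $w_I(y)$ be the number of points of
$I\times(0,y]$ that lie in its left half, minus the number in its right half.
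Then
\begin{equation}\label{midpoint}
D\Big(\frac{x+x'}2,y\Big)=\frac{D(x,y)+D(x',y)}2+\frac{w_I(y)}2 .
\end{equation}

Condition on the second coordinates, and on the first $i$ binary digits of the
first coordinates. As $y$ increases, the functions $w_I$ with $|I|=2^{-i}$ then
perform independent simple random walks, with $N$ steps in total. If $(w_j)$ is a
simple random walk, then $\cos(\pi w_j/2h)/\cos^j(\pi/2h)$ is a martingale.
Stopping it when $|w_j|=h$ shows that
\[
\PP\big(\max_{j\le n}|w_j|<h\big)\ge\cos^n(\pi/2h)=e^{-O(n/h^2)} .
\]
So with conditional probability at least $e^{-O(N/h^2)}$, all the walks at this
level stay in $(-h,h)$.

Apply this successively for $i=0,\dots,m-1$, starting from the event of Lemma
\ref{marginal}. All these conditions hold together with probability at least
\[
\exp\big(-O(NL/\Delta^2+Nm/h^2)\big)=\exp\big(-O(NL^3/\Delta^2)\big).
\]
When they do, \eqref{midpoint} and induction give
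$|D(x,y)|\le\Delta/2+mh/2\le3\Delta/4$ whenever $x$ is a multiple of $2^{-m}$.
Passing to general $x$ adds at most $N2^{-m}\le1$. Hence
$\|D\|_\infty\le\Delta$, and Theorem \ref{plane} is proved. \qed

\end{document}
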